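\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\Prob{\mathbb P}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\bB{\mathbf B}
\def\sN{\mathsf N}
\def\sa{\mathsf a}
\def\st{\mathsf t}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{wd}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Local equilibrium with infinite horizon]{Local equilibrium in the planar Lorentz gas with infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

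\begin{abstract}
Independent particles enter a large sample of a periodic Lorentz gas through its absorbing boundary. We prove local equilibrium of the particle density when the horizon is infinite, in general domains and with no rationality assumption. The Dirichlet data are given by an explicit formula, which involves only the injection rates in the finitely many directions of the corridors. If these rates vanish, the density has order $(\log L)^{-1/2}$, where $L$ is the size of the sample, and we prove local equilibrium on that scale too.
\end{abstract}

\maketitle

\section{Introduction}

To derive a transport law for a system in contact with a reservoir \cite{BLRB}, one has to find both the equation in the bulk and the boundary condition imposed by the reservoir. The second task does not reduce to the first, since most of the particles that enter are absorbed before the bulk behavior sets in.

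For some stochastic lattice gases this has been done even in Lipschitz domains \cite{DPS}. Among deterministic models, the best understood is the periodic Lorentz gas, in which point particles bounce off fixed convex scatterers. If the free flights are bounded (finite horizon), the motion is diffusive. If the table contains infinite empty strips, called corridors, then the displacement at time $t$ has order $\sqrt{t\log t}$ \cite{B,SV,CD}. This happens already for disjoint equal discs on the square lattice.

We study the following problem. Particles are injected through the boundary of a domain $LD$, $L\gg1$, and are removed when they return to it. One wants to prove that near a macroscopic point they form a Poisson process in equilibrium, and to identify its density. Dolgopyat and N\'andori \cite{DN} did so for tubes with finite horizon. N\'andori and Teolis \cite{NT} proved the planar result assuming that the horizon is finite, that $D$ is a rectangle, and that the lattice normalized by the diffusion matrix is rational. Their boundary value is the injection profile times a constant $\varsigma$, which in general is not explicit. In other domains they treat, by duality, injection according to the invariant measure.

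In this paper the horizon is infinite, $D$ need not be a rectangle, and no rationality is assumed. The answer is of a new kind. Suppose that the reservoir at $b\in\partial D$ has velocity profile $g(b,v)$. We prove that in every Lipschitz domain local equilibrium holds on the time scale $L^2/\log L$, with boundary data
\[
F(b)=\frac{\sum_e\gamma_e\,(e\cdot n(b))_+^2\,g(b,e)}{\sum_e\gamma_e\,(e\cdot n(b))_+^2}.
\]
Here $n$ is the inner normal, $e$ runs through the directions of the corridors, and the $\gamma_e$ are elementary geometric constants. Thus the bulk sees the reservoir only through finitely many velocities. In polygons and piecewise analytic domains without cusps we also let $g$ depend on the microscopic geometry. If $g$ vanishes in the corridor directions, we show in these domains that the density multiplied by $\sqrt{\log L}$ has a nontrivial limit. These statements assume two non-parallel corridors; a further theorem deals with parallel ones. Our injection laws have continuous densities. We do not treat the singular laws (standard families) which \cite{NT} allows for finite horizon.

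The proof in \cite{NT} rests on a local limit theorem for the particle conditioned to survive. We instead test the density against one approximately harmonic function, and control the errors using only that the density is bounded. We borrow several ideas. The duality is that of \cite[Section 4]{NT}. The decomposition of orbits into independent blocks follows Zweim\"uller \cite{Z} and Korepanov \cite{K}. Approximately harmonic functions are used for killed random walks by Denisov and Wachtel \cite{DW}, and our profile $u/\sqrt{\log u}$ is suggested by one-dimensional fluctuation theory \cite{U}. Burdzy and Tadi\'c \cite{BT} found a related effect in a stochastic model: light from a distant source leaves a strip with Lambertian walls almost parallel to them. Boundary data depending on the normal are familiar from homogenization \cite{GM}.

Section \ref{sec:setup} contains the definitions and results, and Section \ref{sec:ex} gives examples. Section \ref{sec:dual} sets up the duality and Section \ref{sec:test} constructs the test function. The three theorems are proved in Sections \ref{sec:p1}--\ref{sec:p3}. Section \ref{sec:back} recalls the facts on billiards that we need and verifies the block decomposition.

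\section{Setup}\label{sec:setup}

\subsection{Non-interacting particle systems}

Let $Q\subset\R^2$ be the complement of a $\Z^2$-periodic, locally finite family of bounded open convex scatterers, with disjoint closures and $C^3$ boundaries of positive curvature. Let $\Phi^t$ be the billiard flow on $Q\times S^1$. The \emph{cell} of $\ell\in\Z^2$ is $\ell+[-\frac12,\frac12]^2$, and $Q_0$ is the part of $Q$ in the cell of $0$. As in \cite{NT}, we place the origin so that the corners of the cells lie inside scatterers. The invariant measure $d\mu=dq\,dv/(2\pi|Q_0|)$ gives each cell mass one.

A \emph{corridor} is a maximal open strip in $Q$. We assume that there is one. Up to lattice translations there are finitely many. Let $\cE=-\cE$ be the set of unit vectors parallel to them. For $e\in\cE$, let $\ell_e$ be the shortest lattice vector in the direction $e$. Let $\wid(q,e)$ be the width of the corridor parallel to $e$ containing $q$, or zero if there is none. Put
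\[
\gamma_e=\int_{Q_0}\wid(q,e)\,dq,\qquad
\Sigma=\frac1{\pi|Q_0|}\sum_{e\in\cE}\gamma_e\,e\otimes e,\qquad
\cL=\frac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_j .
\]
Except in Theorem \ref{thm3}, we assume that $\cE$ spans $\R^2$.

Let $D$ be a bounded Lipschitz domain, with inner normal $n$ and arc length $\sigma$ on $\partial D$. We call $D$ \emph{admissible} if $\partial D$ consists of finitely many closed $C^3$ arcs, each of which either is a segment or has irrational slope almost everywhere. All polygons and all piecewise analytic Lipschitz domains are admissible.

Let $D_L=LD\cap\Z^2$, and let $\cJ(\ell)$ be the set of unit lattice vectors $\ell'$ with $\ell+\ell'\notin D_L$. The \emph{container} is the union of the cells of $D_L$. An \emph{entrance} is a phase point $(q,v)$ on a boundary edge of the container, with $v$ pointing into the cell of some $\ell\in D_L$. Fix a continuous function $g(x,\cJ,q,v)\ge0$, and a continuous periodic function $\bB\ge0$ with mean one. Put $T_L=L^2/\log L$ and let $t\in(0,\infty]$. At times $s\in(-tT_L,0]$ we inject particles at the entrances, according to a Poisson process with intensity
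\begin{equation}\label{eq:inj}
\bB(s)\,g\big(\ell/L,\cJ(\ell),q-\ell,v\big)\,\frac{\cos\phi\,dq\,dv\,ds}{2\pi|Q_0|},
\end{equation}
where $\phi$ is the angle between $v$ and the normal to the edge. The particles follow $\Phi$ and are removed when they leave the container. We observe them at time $0$.

\subsection{Local equilibrium}

Let $B$ be the Brownian motion with generator $\cL$, and $\tau$ its exit time from $D$. For $F\in L^\infty(\sigma)$ put
\[
u_F(t,z)=\E_z[F(B_\tau);\tau\le t].
\]
This is the solution of $\partial_tu=\cL u$ with boundary data $F$ and initial data $0$. For $t=\infty$ it solves $\cL u=0$.

We say that {\bf local equilibrium} (LE) holds with data $F$ if the following is true for all $t\in(0,\infty]$, $z\in D$ and $z_L\in\Z^2$ with $z_L/L\to z$: the intensity of the particles, translated by $-z_L$, converges vaguely to $u_F(t,z)\mu$. The particles form a Poisson process. Hence (LE) implies that the configurations near distinct macroscopic points converge to independent Poisson processes. It contains both the local equilibrium and the detailed local equilibrium of \cite{NT}.

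For a unit vector $n$ let $H_{n,u}=\{\ell\in\Z^2:n\cdot\ell>-u\}$, with its container and $\cJ$ defined as for $D_L$. If $e\cdot n(b)>0$ and $\wid(q,e)>0$, the line $q+\R e$ has a last entrance into the container of $H_{n(b),u}$. The value of $g(b,\cdot)$ there is periodic in $u$, with period $n(b)\cdot\ell_e$. Let $\bar g(b,q,e)$ be its mean.

\begin{theorem}\label{thm1}
(LE) holds with data
\begin{equation}\label{eq:F}
F(b)=\frac{\sum_{e\in\cE}\gamma_e\,(e\cdot n(b))_+^2\,g_e(b)}{\sum_{e\in\cE}\gamma_e\,(e\cdot n(b))_+^2}
\end{equation}
in each of the following cases.
\begin{enumerate}
\item[(a)] $D$ is Lipschitz, and for $e\in\cE$ the value $g(x,\cJ,q,e)=g_e(x)$ does not depend on $\cJ,q$.
\item[(b)] $D$ is admissible, $g$ is arbitrary, and $g_e(b)=\gamma_e^{-1}\int_{Q_0}\wid(q,e)\,\bar g(b,q,e)\,dq$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $D$ be admissible and $g\le C\dist(v,\cE)^\alpha$ for some $\alpha>0$. If the rate \eqref{eq:inj} is multiplied by $\sqrt{\log L}$, then (LE) holds with bounded data
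\[
F(b)=\varsigma\big(n(b),g(b,\cdot)\big).
\]
The function $\varsigma$ depends only on $Q$. It is positive whenever $g(b,\cdot)>0$ for all $v\notin\cE$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\cE=\{\pm e\}$, let $\bB=1$, and let $g$ be as in Theorem \ref{thm1}(a). Suppose that $\partial D$ is $C^3$ and transversal to $e$ near both ends of the chord through $z$ parallel to $e$. Then (LE) holds at $z$ with data \eqref{eq:F}.
\end{theorem}

\subsection{Blocks}

Below, $C$ and $c$ are positive constants which may change from line to line. Fix representatives of the scatterers modulo $\Z^2$. A collision has \emph{label} $\ell$ if it lies on a representative translated by $\ell$. Let $\cF$ be the collision map on the torus, $\nu$ its invariant probability measure, and $\kappa$ the change of label in one flight. We use two properties of the dynamics.

\smallskip
\noindent(H1) {\bf Regeneration.} There is an iid sequence $\omega=(\omega_j)_{j\in\Z}$ of \emph{blocks}, with shift $\vartheta$. A block prescribes, up to translation, the scatterers met in $R\ge1$ successive flights, and hence the total change of label $\xi$. For $y\in\Z^2$ and almost every $\omega$ there is a collision $[y,\omega]=[0,\omega]+y$ with label $y$. Its orbit follows block $0$ and, after a time $\st(\omega)$, reaches $[y+\xi(\omega_0),\vartheta\omega]$. The law of $[0,\omega]$ is at most $C\nu$, and
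\begin{equation}\label{eq:kac}
\mu=\frac1{\E\st}\sum_y\E\int_0^{\st}\delta_{\Phi^s[y,\omega]}\,ds .
\end{equation}
For some $\theta<1$, if $\omega_j=\omega'_j$ for $|j|\le m$, then the corresponding collisions in block $0$ differ by at most $C\theta^m$.

\smallskip
The \emph{size} of a block is $S=\sum(1+|\kappa|)$, summed over its flights. A block is \emph{regular} if $S$ exceeds a large constant and one of its flights has $|\kappa|\ge S-S^{9/10}$. This \emph{long flight} crosses a corridor at an angle of order $1/S$ to some $e\in\cE$, so $\xi=Se+O(S^{9/10})$. The \emph{type} $\iota$ of the block consists of $e$, the corridor modulo $\Z^2$, and the side on which the flight lands.

\smallskip
\noindent(H2) {\bf One long flight.} We have $\E\xi=0$, $\Prob(S>r,\text{ not regular})=O(r^{-2-c})$, and
\[
\Prob(S>r,\text{ regular of type }\iota)=\frac{c_\iota}{r^2}+O(r^{-2-c}),\qquad
c_\iota=\frac{\E\st\,|\ell_e|\,(\text{width})^2}{4\pi|Q_0|}.
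\]

\begin{proposition}\label{prop:H}
(H1) and (H2) hold, whether or not $\cE$ spans $\R^2$.
\end{proposition}

This is proved in Section \ref{sec:back}. In Sections \ref{sec:dual}--\ref{sec:p3} we take $\E\st$ as the unit of time. Let $c_e$ be the sum of the $c_\iota$ with direction $e$. It is proportional to $\gamma_e$, and now $\Sigma=2\sum c_e\,e\otimes e$. By (H2), uniformly over unit vectors $n$,
\begin{equation}\label{eq:mom}
\begin{gathered}
\E[\xi\otimes\xi;S\le r]=\Sigma\log r+O(1),\qquad n\cdot\Sigma n=4\sum_e c_e(e\cdot n)_+^2,\\
\Prob(n\cdot\xi>r)=\frac{n\cdot\Sigma n}{4r^2}+O(r^{-2-c}).
\end{gathered}
\end{equation}
We write $S_j=S(\omega_j)$, $X_0=y$ and $X_{j+1}=X_j+\xi(\omega_j)$ for $j\in\Z$.

\section{Basic examples}\label{sec:ex}

\begin{example}
Put discs of radius $\varrho\in(\sqrt2/4,1/2)$ at the corners of the cells. Then $\cE=\{\pm e_1,\pm e_2\}$ and $\Sigma=\frac{2(1-2\varrho)^2}{\pi(1-\pi\varrho^2)}I$. Let $g=g(x,v)$. Where $n=(\cos\phi,\sin\phi)$ with $0\le\phi\le\pi/2$, we get
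\[
F(b)=g(b,e_1)\cos^2\phi+g(b,e_2)\sin^2\phi .
\]
On the West side of a rectangle parallel to the axes, $F(b)=g(b,e_1)$.
\end{example}

\begin{example}
Let $D$ be admissible, $\bB=1$, $t=\infty$ and $g=1+\dist(v,\cE)$. The constant $1$ produces exactly the intensity $\mu$. By Theorem \ref{thm2}, the mean number of particles in the cell of $z_L$ is $1+(u(z)+o(1))/\sqrt{\log L}$ with $u(z)>0$. So the error in Theorem \ref{thm1} is in general not $o((\log L)^{-1/2})$.
\end{example}

\section{Duality}\label{sec:dual}

\subsection{The density as a function of the past}

Follow a phase point of the container backwards to its last entrance. Let $\sa$ be the elapsed time, called the \emph{age}, and let $w$ be the value of $g$ at that entrance. The fraction in \eqref{eq:inj} is the flux of $\mu$. Hence the particles have intensity $w\,\bB(-\sa)1_{\{\sa\le tT_L\}}\mu$. Put $A_L=\sqrt{\log L}$ in Theorem \ref{thm2} and $A_L=1$ otherwise. We must show that for $0\le G\in C_c(\R^2\times S^1)$,
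\begin{equation}\label{eq:goal}
A_L\int G(q-z_L,v)\,w\,\bB(-\sa)1_{\{\sa\le tT_L\}}\,d\mu\longrightarrow u_F(t,z)\int G\,d\mu .
\end{equation}

\begin{lemma}
It suffices to prove Theorems \ref{thm1} and \ref{thm2} for $\bB=1$.
\end{lemma}

\begin{proof}
By uniform approximation of $\bB$, it is enough to show that the left side of \eqref{eq:goal} tends to zero when $\bB(-\sa)$ is replaced by $\exp(i\phi\sa)$, $\phi\ne0$. By the case $\bB=1$, every vague limit point of the corresponding measures is $f\mu$ with $f$ bounded. Since $u_F$ is continuous in $t$ and $\Phi^s$ is continuous almost everywhere, $f\circ\Phi^s=\exp(i\phi s)f$.

The flow on $Q\times S^1$ is ergodic \cite{SV}. So if $f\neq0$, then $|f|$ is constant and lattice translations multiply $f$ by unimodular constants. Then $f(q,v)\overline{f(q,-v)}$ is a $\Z^2$-periodic eigenfunction with frequency $2\phi$. This is impossible, because the billiard flow on the torus is mixing \cite{CM}.
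\end{proof}

From now on $\bB=1$.

\subsection{Blocks near the boundary}

Let $d$ be the signed distance to $\partial(LD)$, positive inside. The container lies between $\{d>1\}$ and $\{d>-1\}$. Choose $K_0$ so that every collision is within $K_0-1$ of its label. A block placed in the plane is \emph{safe} if the polygon through its labels stays at distance more than $K_0$ from the complement of the container. The orbit then stays in the container.

A block from $x'$ to $x$ is \emph{clean} if it is regular, $d(x')<-2S^{9/10}$ and $d(x)>2S^{9/10}$. In that case the last entrance before its end occurs during its long flight.

\begin{lemma}\label{lem:flat}
Let $r$ be large, $r\le d(x)<2r$ and $r^{-1/20}\le\eps\le1/100$. Suppose that $|d-\delta|\le\eps r$ on the ball $B(x,r/(2\eps))$, where $\delta$ is affine with unit gradient. Place a block with its start, or with its end, at $x$, and let $x'$ be the other endpoint. Call it \emph{exceptional} if $S>r/4$ and one of the following holds: it is not regular, $S>r/(2\eps)$, or $|\delta(x')|\le3\eps r$. Then for $\eta\le1/2$,
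\[
\Prob(|\delta(x')|\le\eta r)\le C(\eta+r^{-c})r^{-2},\qquad
\E[S;\text{exceptional}]\le C(\eps+r^{-c})r^{-1}.
\]
A non-exceptional block is safe if $\delta(x')>0$. Otherwise it is unsafe, and it is clean if it ends at $x$.
\end{lemma}

\begin{proof}
By (H2) we may discard the blocks which are not regular or have $S>r^{21/20}$. For the others, $|\delta(x')|\le\eta r$ confines $S$, for each type, to an interval $[S',(1+C\eta+Cr^{-c})S']$ with $S'\ge r/4$. Now (H2) gives both bounds. The last assertions are clear if $S\le r/4$. In a larger non-exceptional block, every label is within $S^{9/10}\le\eps r$ of $x$ or of $x'$, and $|\delta(x')|>3\eps r$. The assertions follow.
\end{proof}

\begin{lemma}\label{lem:cone}
Fix $K$. Consider the probability that $X_1,\dots,X_N$ all lie within $K_0$ of the container. It tends to zero, uniformly over $d(X_0)\le K$, as $L\to\infty$ and then $N\to\infty$. The same holds for $X_{-1},\dots,X_{-N}$, and for half-planes.
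\end{lemma}

\begin{proof}
There are finitely many open cones and a constant $K'$ with the following property. For each such $X_0$ and one of the cones, all points $X_0+x$ with $x$ in the cone and $K'\le|x|\le cL$ are farther than $K_0$ from the container. By the central limit theorem and the Hewitt--Savage law, $X_j-X_0$ almost surely visits each cone outside $B(0,K')$.
\end{proof}

\subsection{Weights}

Let $\Omega$ be the set of lattice points farther than $K_0$ from the complement of the container. Define a substochastic kernel on $\Omega$ by
\[
Pf(x)=\E[f(x+\xi);\text{ the block starting at $x$ is safe}].
\]
For $X_0=y\in\Omega$, let $\sN\ge0$ be the number of consecutive safe blocks $-1,-2,\dots$.

A \emph{weight of range} $m\ge0$ is a function $W(y,\omega)\ge0$, bounded by a constant $\|W\|$ independent of $L$, which depends on $\omega$ only through $(\omega_j)_{j<m}$. We evaluate it at the end of the last unsafe block:
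\[
\hat W(y,\omega)=W(X_{-\sN},\vartheta^{-\sN}\omega),\qquad s_j(y)=\E[\hat W;\sN=j].
\]
Both are zero off $\Omega$. The true density $w(y,\omega)=w([y,\omega])$ satisfies $\hat w=w$ on $\Omega$. It does not have finite range, so we shall approximate it by weights.

Fix $\lambda\ge0$ and a nonzero $0\le\psi\in C_c^\infty(D)$. Put $\beta=\exp(-\lambda/T_L)$ and
\[
\rho_N=\sum_{j\ge N}\beta^js_j,\qquad I(W)=L^{-2}\sum_y\rho_0(y)\psi(y/L),\qquad
u_F^\lambda(z)=\E_z[\exp(-\lambda\tau)F(B_\tau)].
\]
For $j\ge m$, the function $\hat W1_{\{\sN=j\}}$ depends only on blocks with negative index. So $s_{j+1}=s_jP$ by independence. Therefore
\begin{equation}\label{eq:rho}
\rho_N=\beta^Ns_N+\beta\rho_NP\quad(N\ge m),\qquad 0\le\rho_N(y)\le\|W\|\,\Prob_y(\sN\ge N).
\end{equation}

Let $G^\sharp(y,\omega)=\int_0^{\st}G(\Phi^s[y,\omega])\,ds$ and
\[
\Lambda(W,t)=\sum_y\E\big[G^\sharp(y,\omega)\,(\hat W1_{\{\sN\le tT_L\}})(z_L+y,\omega)\big].
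\]
Define $\Lambda'$ in the same way, with $\sN$ in the indicator replaced by the age of $\Phi^s[z_L+y,\omega]$, inside the integral over $s$. We have $G^\sharp=0$ unless $|y|\le CS_0$, and $\sum_yG^\sharp\le CS_0\in L^{3/2}$. By H\"older's inequality, events of probability $O(L^{-c})$ therefore contribute $o(1/A_L)$. In particular, by \eqref{eq:kac}, the left side of \eqref{eq:goal} is $A_L\Lambda'(w,t)+o(1)$.

\begin{proposition}\label{prop:loc}
Let $W$ be a weight.
\begin{enumerate}
\item[(a)] If $\lambda=0$ and $\psi(z)>0$, then $\limsup A_L\Lambda(W,\infty)\le C\limsup A_LI(W)$, with $C$ independent of $W$.
\item[(b)] If $A_LI(W)\to\int\psi u_F^\lambda$ for all $\lambda,\psi$, then $A_L\Lambda(W,t)\to u_F(t,z)\int G\,d\mu$. The same holds for $\Lambda'$ if, on $\{W>0\}$, the last entrance lies a bounded number of blocks in the past.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: regularity of $\rho=\rho_0$.}
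For $y/L$ in a compact subset of $D$ we have $\Prob_y(\sN\le m+1)=O(L^{-2})$. So \eqref{eq:rho} gives $\rho(y)=\beta\E\rho(y-\xi)+O(L^{-2})$. Let $Y$ be the walk which stays put or moves by $-\xi$, with probability $1/2$ each. Then $\rho(y)=\beta_1\E_y\rho(Y_1)+O(L^{-2})$ with $\beta_1=2\beta/(1+\beta)$. The values of $\xi$ generate a subgroup $\Gamma\subset\Z^2$ of finite index, on which $Y$ is aperiodic. By \eqref{eq:mom}, $Y$ obeys the Gaussian local limit theorem on $\Gamma$ with norming $\sqrt{j\log j}$ \cite{R}.

Let $\sqrt L\le r\le cL$ and $j=\lfloor\eta r^2/\log r\rfloor$ with $\eta\le1$. By truncation and Kolmogorov's inequality, $Y$ leaves $B(y,r)$ within $j$ steps with probability at most $C\eta$. It makes a step longer than $r$ with probability $O(1/\log L)$. Optional stopping gives
\begin{equation}\label{eq:mean}
\rho(y)=\beta_1^j\,\E_y[\rho(Y_j);|Y_j-y|\le r]+O\Big(\eta\max_{B(y,2r)}\rho\Big)+O(1/\log L),
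\end{equation}
where only the last constant depends on $W$. Also $\Prob(Y_j=y')\le C/(\eta r^2)$.

Let $V=B(Lz,\varrho L)$ with $\varrho$ small. Let $y\in V$ maximize $(\dist(y,\partial V)/L)^2\rho(y)$, and put $r=\dist(y,\partial V)/4$. If $r<\sqrt L$, the maximum is $O(1/L)$. Otherwise $\rho\le4\rho(y)$ on $B(y,2r)$, and for small $\eta$ the middle term of \eqref{eq:mean} can be absorbed on the left. In both cases
\begin{equation}\label{eq:sup}
\max_{B(Lz,\varrho L/2)}\rho\le C_\varrho L^{-2}\sum_V\rho+O(1/\log L).
\end{equation}

In case (b), $A_L\rho$ is thus locally bounded. Apply \eqref{eq:mean} with $r=\varrho L/8$ at two points of the same coset of $\Gamma$ at distance $o(L)$. The two laws of $Y_j$ are $o(1)$ apart in total variation, and $\eta$ is arbitrary. So the two values of $A_L\rho$ differ by $o(1)$. Combined with the weak convergence, this shows that the average of $A_L\rho$ over any coset representatives within $o(L)$ of $Lz$ tends to $u^\lambda_F(z)$.

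{\bf Step 2: from labels to phase points.}
Restrict the sum in \eqref{eq:kac} to a coset of $\Gamma$. The result is a $\Gamma$-periodic invariant measure, bounded by $\mu$. The billiard flow on $Q/\Gamma$ is ergodic \cite{CM}, so this measure is $\mu/[\Z^2:\Gamma]$. Hence all cosets contribute equally to $\sum_y\E G^\sharp=\int G\,d\mu$.

Let $G_j^\sharp=\E[G^\sharp\mid\omega_i,\ i\ge-j]$. By (H1), $|G^\sharp-G^\sharp_j|$ is bounded by a function of $(y,\omega_0)$ whose sum over $y$ is $o_j(1)S_0$. We may assume $S_{-j}+\dots+S_0\le\sqrt L$. Then the conditional expectation of $\hat W\beta^{\sN}$ given $(\omega_i)_{i\ge-j}$ is $\beta^j\rho(X_{-j})+O(L^{-2})$. Here $X_{-j}$ lies in the coset of $X_0=z_L+y$, within $C\sqrt L$ of $z_L$. So \eqref{eq:sup} gives (a). In case (b), letting $L\to\infty$ and then $j\to\infty$, we get
\[
A_L\sum_y\E\big[G^\sharp\,(\hat W\beta^{\sN})(z_L+y,\omega)\big]\to u_F^\lambda(z)\int G\,d\mu\qquad(\lambda\ge0).
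\]
Since $\tau$ has no atoms, the continuity theorem for Laplace transforms gives the claim for $\Lambda$.

{\bf Step 3: time.}
By (H1), $\st$ is within $C\theta^kS_0$ of a function of $(\omega_i)_{|i|\le k}$ which has mean one and lies in $L^{3/2}$. Split its ergodic sums into $2k+1$ sums of independent terms, and apply the von Bahr--Esseen inequality to these and to $\sum S_i$. For $k$ large this gives
\begin{equation}\label{eq:lln}
\Prob\Big(\Big|\sum_{i=0}^{j}\st(\vartheta^{-i}\omega)-j\Big|>\eta j\Big)\le C_\eta j^{-1/2}.
\end{equation}
Use this at the two values of $j$ nearest to $(t\pm\eta')T_L$. It follows that $\Lambda'(W,t)$ lies between $\Lambda(W,t-2\eta')$ and $\Lambda(W,t+2\eta')$, up to $o(1/A_L)$. Let $\eta'\to0$.
\end{proof}

\section{The test function}\label{sec:test}

Let $\varphi$ solve $(\lambda-\cL)\varphi=\psi$ in $D$ with zero boundary values, and extend it by zero. It is positive in $D$. Interior estimates and Harnack's inequality give
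\begin{equation}\label{eq:grad}
|\nabla^j\varphi|\le C_j\,\varphi/\dist(\cdot,\partial D)^j .
\end{equation}

\begin{lemma}\label{lem:pot}
There are functions $1\le M\in L^2(\sigma)$ and $0\le a\le M$ such that, for almost every $b\in\partial D$, we have $\varphi(b+x)\le M(b)|x|$ for all $x$, and $\varphi(b+x)=a(b)(n(b)\cdot x)_++o(|x|)$ as $x\to0$. Moreover,
\begin{equation}\label{eq:green}
\int_D\psi\,u_F^\lambda=\frac12\int_{\partial D}F\,a\,(n\cdot\Sigma n)\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We use the solution of the regularity problem in Lipschitz domains \cite{JK,V}: if a harmonic function has the boundary values of a $C^1(\R^2)$ function, then its gradient has nontangential limits almost everywhere and a nontangential maximal function in $L^2(\sigma)$. After a linear change of variables, $\varphi$ is the difference of a $C^1$ Newtonian potential and such a function. Let $\mathcal N\in L^2$ be the nontangential maximal function of $\nabla\varphi$, with a large aperture. Integrate along nontangential paths from $x$ to the nearby boundary points, and average over these points. This gives
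\[
\varphi(x)\le C\int_{B(x,2\dist(x,\partial D))}\mathcal N\,d\sigma .
\]
So $M-1$ can be taken to be a multiple of the Hardy--Littlewood maximal function of $\mathcal N$.

Let $b$ be a Lebesgue point of $\mathcal N$ at which the tangent and the limit of $\nabla\varphi$ exist. Since $\varphi\ge0$, this limit is $a(b)n(b)$ with $a(b)\geq0$. This gives the expansion in nontangential cones. Near the tangent line it follows from the last display, which yields $\varphi(b+x)\le C\mathcal N(b)\dist(b+x,\partial D)+o(|x|)$. Green's identity on approximating subdomains gives \eqref{eq:green} for smooth $F$. Both sides are integrals of $F$ against finite measures, so it holds for bounded $F$.
\end{proof}

Let $d_D$ be the signed distance to $\partial D$. Let $\eps(b,s)$ be the infimum of the $\eps\in(0,1)$ such that
\[
|d_D(b+x)-n(b)\cdot x|+|\varphi(b+x)-a(b)(n(b)\cdot x)_+|\le\eps s\quad\text{for }|x|\le s/\eps ,
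\]
or $1$ if there is none. Put $\zeta(s)=s+\int M^{3/2}\sqrt{\eps(b,s)}\,d\sigma$. By dominated convergence, $\zeta(s)\to0$ as $s\to0$.

If $D$ is admissible, Schauder estimates give $|\nabla^2\varphi|\le C\varrho^{-2}$ at distance $\varrho$ from the endpoints of the arcs. Hence $\eps(b,s)\le Cs^{1/5}$ outside a set of length $Cs^{1/5}$. By H\"older's inequality, $\zeta(s)\le Cs^c$ in this case.

Define
\[
h(u)=\frac{u_+}{\sqrt{\log(u_++3)}},\qquad U(x)=L\varphi(x/L),\qquad\Psi=h(U),
\]
and define $\cR$ on $\Omega$ by
\[
\Psi-\beta P\Psi=L^{-1}\sqrt{\log L}\;\psi(\cdot/L)+\cR .
\]
Write $\langle\cdot,\cdot\rangle$ for the scalar product on $\Omega$. Pairing with $\rho_N$ and using \eqref{eq:rho}, we obtain for fixed $N\ge m$
\begin{equation}\label{eq:dual}
\sqrt{\log L}\;I(W)=\beta^NL^{-1}\langle s_N,\Psi\rangle-L^{-1}\langle\rho_N,\cR\rangle+o(1).
\end{equation}

For use in Theorem \ref{thm2}, let $W^*=1_{\{\text{block $-1$ is not clean}\}}+S_{-1}^{-\alpha}$, and let $s^*$ be the corresponding $s_0$. For $r=4,8,16,\dots$ put $\Omega_r=\Omega\cap\{r\le d<2r\}$, and put $\Omega_2=\Omega\cap\{d<4\}$.

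\begin{proposition}\label{prop:res}
We have
\[
\frac1L\sum_{\Omega_r}\big(|\cR|+s^*\Psi\big)\le\frac C{\sqrt{\log r}}\Big(\frac1{\log r}+\zeta(r/L)\Big).
\]
\end{proposition}

\begin{proof}
Let $x\in\Omega_r$ and $|x-Lb|\le4r$. Write $M=M(b)$ and $\eps=\eps(b,r/L)+r^{-1/20}$. We claim that
\begin{equation}\label{eq:point}
|\cR(x)|+s^*(x)\Psi(x)\le\frac{CM^{3/2}}{r\sqrt{\log r}}\Big(\sqrt\eps+\frac1{\log r}+\frac rL\Big).
\end{equation}
For each $x$ the possible $b$ fill a set of length at least $cr/L$, and each $b$ serves $O(r^2)$ points $x$. So the proposition follows by averaging \eqref{eq:point} over $b$. For bounded $r$, the claim follows from $U(x+\xi)\le M(4r+S)$. Let $r$ be large.

{\bf Step 1: expansion.}
For $u>0$ put $k=1+|\log(u/r)|$. Then
\begin{equation}\label{eq:h}
\begin{gathered}
h(u)/u,\ h'(u)=(\log r)^{-1/2}+O\big(k^3(\log r)^{-3/2}\big),\\
uh''(u)=-\tfrac12(\log r)^{-3/2}+O\big(k^3(\log r)^{-5/2}\big),\qquad
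u^2h'''(u)=O\big(k^3(\log r)^{-3/2}\big).
\end{gathered}
\end{equation}
For $k\le\frac12\log r$ this is a direct computation. Otherwise it holds because the left sides are bounded. Note that $(u/r)k^3\le C(1+u/r)^{3/2}$. Together with \eqref{eq:grad}, we obtain
\begin{align*}
\sqrt{\log r}\,\Psi(x+\xi)&=U(x+\xi)+O\big(r(MS/r)^{3/2}/\log r\big)&&\text{if }S>r/4,\\
\sqrt{\log r}\,\nabla^j\Psi&=\nabla^jU+O\big(M^{3/2}r^{1-j}/\log r\big)&&\text{on }B(x,r/4),\ 0\le j\le3.
\end{align*}
Since $\E\xi=0$, we have $P\Psi-\Psi=\E[1_{\rm safe}\Psi(x+\xi)-\Psi-\xi\cdot\nabla\Psi]$. Blocks with $S\le r/4$ are safe. For them we use Taylor's formula, \eqref{eq:mom}, the bound $\E[S^3;S\le r]\le Cr$, and
\[
\cL\Psi=h'(U)\cL U+\tfrac12h''(U)\,\nabla U\cdot\Sigma\nabla U .
\]
As $\psi\le C\varphi$, we have $|\cL U|\le CU/L^2$. The result is
\[
\sqrt{\log r}\,(P\Psi-\Psi)=\log r\;\cL U+Z+O\Big(\frac{M^{3/2}}{r\log r}+\frac{M^{3/2}}L\Big),
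\]
where
\begin{multline*}
Z=-\frac{\nabla U\cdot\Sigma\nabla U}{4U}+\E\big[1_{\rm safe}U(x+\xi)-U-\xi\cdot\nabla U;\ S>r/4\big]\\
+O\Big(\sup_{B(x,r/4)}\big(|\nabla^2U|+r|\nabla^3U|\big)\Big).
\end{multline*}
Next, $\cL U=\lambda U/L^2-\psi(x/L)/L$ and $r|\log(L/r)|\le CL$. Also $r$ is comparable to $L$ where $\psi(x/L)\neq0$. Hence
\[
\sqrt{\log r}\,(1-\beta)\Psi-\beta\log r\;\cL U=L^{-1}\sqrt{\log r\log L}\;\psi(x/L)+O(M^{3/2}/L).
\]
It remains to prove that $|Z|\le CM(\sqrt\eps+r^{-c})/r$ and $s^*(x)\le C(\eps+r^{-c})/r^2$.

{\bf Step 2: cancellation.}
We always have $Z=O(M/r)$ and $s^*=O(r^{-2})$, so assume $\eps\le1/100$. Put $a=a(b)$, $n=n(b)$ and $\delta(x')=n\cdot(x'-Lb)$. Lemma \ref{lem:flat} applies, and gives the bound on $s^*$.

On $B(x,r/2)$ we have $|U-a\delta|\le\eps r$ and $|\nabla^6U|\le CMr^{-5}$. By interpolation, $|\nabla^j(U-a\delta)|\le CM\sqrt\eps\,r^{1-j}$ for $j\le3$. This bounds the last term of $Z$. Since $|\nabla U|/U\le C/r$, it also shows that the first term is
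\[
-\frac{a\,n\cdot\Sigma n}{4\delta(x)}+O(M\sqrt\eps/r).
\]
On non-exceptional blocks, $1_{\rm safe}U(x+\xi)=a\,\delta(x+\xi)_++O(\eps r)$. On exceptional ones the integrand in $Z$ is $O(MS)$. So, up to the allowed error, the second term of $Z$ is
\[
a\,\E\big(\delta(x)+n\cdot\xi\big)_-=\frac{a\,n\cdot\Sigma n}{4\delta(x)}+O(Mr^{-1-c}),
\]
by \eqref{eq:mom}. The two main terms cancel.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:p1}

For part (b), and again in Section \ref{sec:p2}, we need to average along the boundary.

\begin{lemma}\label{lem:eq}
Let $D$ be admissible. Let $f(x,\Pi)$ be continuous in $x$ and depend on $\Pi\subset\Z^2$ only through its part in a fixed ball. Suppose that $f$ vanishes if that part is empty or full. Then
\[
\frac1L\sum_yf(y/L,D_L-y)\to\int_{\partial D}\int_\R f(b,H_{n(b),u})\,du\,d\sigma(b).
\]
\end{lemma}

\begin{proof}
Small neighborhoods of the endpoints of the arcs contribute little, so consider one arc. Count the lattice points in thick layers along subarcs. This shows that any vague limit of $L^{-1}\sum_y\delta_{(y/L,d(y))}$ has the form $\mathfrak m_b(du)\,d\sigma(b)$ with $\mathfrak m_b[0,T]=T+O(1)$. Since $d(y+\ell)=d(y)+n\cdot\ell+o(1)$, the measure $\mathfrak m_b$ is invariant under $n(b)\cdot\Z^2$. For irrational slope it is therefore Lebesgue measure. In the fixed ball, $D_L-y$ agrees with $H_{n,d(y)}$ unless $d(y)$ is within $o(1)$ of one of finitely many numbers $n\cdot\ell$. This settles arcs whose slope is irrational almost everywhere.

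On a segment of rational slope the agreement is exact. The set $H_{n,u}$ is constant on the half-open intervals between consecutive points of $n\cdot\Z^2$. Each interval contains exactly one value of $d(y)$. The number of lattice points with this value, per unit length, equals the length of the interval. This gives the same limit.
\end{proof}

Call a block \emph{moderate} if it is regular and $\log L\le S\le L/\log L$. Define a weight of range $0$ by
\[
W=1_{\{\text{block $-1$ is clean and moderate}\}}\,\E[w\mid\omega_{-1}].
\]
On the event in the indicator, $w=W+o(1)$ uniformly. Indeed, the ends of the long flight are within $O(1/S)$ of the sides of the corridor, so the block determines the transversal position of the flight up to $O(1/S)$. The closed corridor avoids the corners of the cells. So the flight crosses edges away from the corners and at angles bounded below, and the entrance is determined up to $o(1)$.

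By Proposition \ref{prop:res}, $\sum_\Omega|\cR|=o(L\sqrt{\log L})$. Hence \eqref{eq:dual} with $N=0$ gives
\begin{equation}\label{eq:I}
I(W)=\frac1{L\sqrt{\log L}}\,\E\sum_yW(y,\omega)\Psi(y)+o(1).
\end{equation}
We compute the sum over $y$ for a fixed moderate block $\omega_{-1}$ with direction $e$.

{\bf Case (a).} Here $W=g_e(y/L)+o(1)$ when the block is clean. We claim that, uniformly over moderate blocks,
\begin{equation}\label{eq:sum}
\sum_yW\Psi=\frac{LS^2}{\sqrt{\log S}}\Big(\int_{\partial D}\tfrac12g_e\,a\,(e\cdot n)_+^2\,d\sigma+o(1)\Big).
\end{equation}
Only points with $0<d(y)\le S$ contribute. Spread the term $y$ uniformly over the set $\{b\in\partial D:|Lb-y|\le2S\}$. By \eqref{eq:h}, the density received at $b$ is at most $CM(b)^{3/2}LS^2/\sqrt{\log S}$.

Now write $y=Lb+Sx$. For almost every $b$, in the variable $x$ the domain converges to the half-plane $n\cdot x>0$, and arc length converges to arc length on its boundary. Also $\sqrt{\log S}\,\Psi/S\to a(n\cdot x)_+$, and the condition of being clean becomes $0<n\cdot x<n\cdot e$. So the density at $b$, divided by $LS^2/\sqrt{\log S}$, tends to its value for the half-plane. This value is $g_e\,a\int_0^{(e\cdot n)_+}u\,du$. Dominated convergence proves \eqref{eq:sum}.

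{\bf Case (b).} By \eqref{eq:sum} applied to cutoff functions, we may discard, with a small error, the parts of $\partial D$ which are near the endpoints of the arcs or have $e\cdot n<\eta$. On the rest, $\varphi$ is $C^1$ up to the boundary. Group the translates of the block into classes modulo $\ell_e$. At each crossing of the boundary, a class has $(1+o(1))S/|\ell_e|$ clean members. The fraction $p$ of the long flight lying inside runs evenly through $[0,1]$, and
\[
\Psi(y)=\big(a\,(e\cdot n)\,p+o(1)\big)S/\sqrt{\log S}.
\]
Near the entrance, the flight is within $o(1)$ of a lattice translate of $q_p+\R e$, where $q_p$ lies at the fraction $p$ of the width from the landing side.

Whether such a line makes the last entrance of this crossing at a given cell is decided by $D_L$ within distance $C/\eta$. So Lemma \ref{lem:eq} applies to the sum, over the lines, of the values of $g$ at these entrances. The integral over $u$ unfolds to one period $n\cdot\ell_e$, and gives $|\ell_e|(e\cdot n)\bar g(b,q_p,e)$. Thus \eqref{eq:sum} holds with $\frac12g_e$ replaced by $\int_0^1p\,\bar g(b,q_p,e)\,dp$. The two landing sides have the same $c_\iota$, and exchanging them replaces $p$ by $1-p$. So the average of this quantity over types, with weights $c_\iota/c_e$, is $\frac12g_e(b)$.

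{\bf Conclusion.} By (H2), $\E[S^2/\sqrt{\log S};\text{ moderate of type }\iota]\sim4c_\iota\sqrt{\log L}$. In both cases, \eqref{eq:I}, \eqref{eq:mom} and \eqref{eq:green} yield
\[
I(W)\to2\int_{\partial D}a\sum_ec_e(e\cdot n)_+^2g_e\,d\sigma=\int_D\psi\,u_F^\lambda .
\]
By Proposition \ref{prop:loc}, $\Lambda'(W,t)\to u_F(t,z)\int G\,d\mu$.

For $g=1$ and $t=\infty$, this limit is the total mass $\int G\,d\mu$. So the orbits whose last unsafe block is not both clean and moderate have mass $o(1)$. For general $g$ it follows that $\Lambda'(w,t)=\Lambda'(W,t)+o(1)$. This proves \eqref{eq:goal}. \qed

\begin{remark}
Restricting $W$ to $S\le L^p$, $0<p<1$, multiplies the limit by $\sqrt p$. So the fraction of the particles in the bulk which entered on a flight shorter than $L^p$ tends to $\sqrt p$, wherever $u_F>0$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec:p2}

{\bf Step 1: error terms.}
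Now $\zeta(s)\le Cs^c$. Proposition \ref{prop:res} gives $\sum_\Omega|\cR|\le CL$ and
\begin{equation}\label{eq:tail}
\limsup_{L\to\infty}\frac1L\sum_{d>K}\big(|\cR|+s^*\Psi\big)\le\frac C{\sqrt{\log K}} .
\end{equation}
With Lemma \ref{lem:cone}, this shows that
\[
\eta_N:=\limsup_{L\to\infty}\frac1L\sum_y\Prob_y(\sN\ge N)\,|\cR(y)|\to0\qquad(N\to\infty).
\]
Let $W$ have range $m\le N$. By \eqref{eq:dual} and \eqref{eq:rho},
\begin{equation}\label{eq:e1}
\limsup_{L\to\infty}\big|\sqrt{\log L}\,I(W)-L^{-1}\langle s_N,\Psi\rangle\big|\le\|W\|\eta_N .
\end{equation}
Since $\|sP\|_\infty\le\|s\|_\infty$, we have $\rho_m\le N\|s_m\|_\infty+\rho_N$. So \eqref{eq:dual} at time $m$ also gives
\begin{equation}\label{eq:e2}
\limsup_{L\to\infty}\sqrt{\log L}\,I(W)\le\limsup_{L\to\infty}\big(L^{-1}\langle s_m,\Psi\rangle+CN\|s_m\|_\infty\big)+\|W\|\eta_N .
\end{equation}
For $N<m$ this remains true, because then $\rho_m\le\rho_N$. By Proposition \ref{prop:loc}(a), a bounded weight therefore contributes little to \eqref{eq:goal} if both $L^{-1}\langle s_m,\Psi\rangle$ and $\|s_m\|_\infty$ are small.

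{\bf Step 2: approximation of $w$.}
Let $\Omega^K$ be the set of $y\in\Omega$ within distance $K$ of $\Z^2\setminus D_L$. Let $\cG$ be the set of $(y,\omega)$ with $y\in\Omega^K$ such that, for some $i\geq1$, we have $S_{-1}+\dots+S_{-i}\le K'$ and $X_{-i}$ is farther than $K_0$ from the container. On $\cG$ the last entrance lies in these $i$ blocks. Let $w^\circ$ be $w$ with the first argument of $g$ replaced by $y/L$, so that $w=w^\circ+o(1)$ on $\cG$. Let
\[
W=\operatorname*{ess\,inf}_{(\omega_j)_{j\ge m}}w^\circ1_{\cG}.
\]
This is a weight of range $m$, increasing in $K,K',m$. It depends on $y$ only through $y/L$, continuously, and through a bounded part of $D_L-y$.

Consider the collision points numbered $-K',\dots,0$. Let $\mathcal B$ be the event that the conditional expectation of one of them, given $(\omega_j)_{j<m}$, is within $\theta^{m/2}$ of the edge of a cell. Each of these collisions has law at most $C\nu$, and the scatterers have positive curvature. So $\Prob(\mathcal B)\le CK'\theta^{m/4}$.

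Changing $(\omega_j)_{j\ge m}$ moves these collisions by at most $C\theta^m$. On $\cG\setminus\mathcal B$ it therefore moves the points where the flights cross edges by $O(K'\theta^{m/2})$. These points stay away from the corners, so for large $m$ the same edges are crossed in the same order. Moreover $w\le CW^*$, by the assumption on $g$. Consequently,
\[
|w-W|\le CW^*1_{\{y\notin\Omega^K\}}+\big(C1_{\cG^c}+C1_{\mathcal B}+\eta\big)1_{\{y\in\Omega^K\}},
\]
where the constant $\eta$ is as small as we wish once $m$ and $L$ are large.

We apply \eqref{eq:e2} to the four weights on the right.
\begin{itemize}
\item For the first, $\|s_0\|_\infty\le CK^{-2}$, and \eqref{eq:tail} bounds $L^{-1}\langle s_0,\Psi\rangle$. Both are small for large $K$.
\item For the second, both quantities are at most $C_K\sup_{y\in\Omega^K}\Prob_y(\cG^c)$. By Lemma \ref{lem:cone}, this is small for large $K'$.
\item The third has range $m$. Here $\|s_m\|_\infty\le C\Prob(\mathcal B)$ and
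\[
L^{-1}\langle s_m,\Psi\rangle\le C_K\E[S_0+\dots+S_{m-1};\mathcal B]\le C_K\,m\,\Prob(\mathcal B)^{1/3}.
\]
Both are small for large $m$.
\item For the fourth, both quantities are at most $C_K\eta$.
\end{itemize}
So $\limsup_L\sqrt{\log L}\,|\Lambda'(w,t)-\Lambda'(W,t)|$ is as small as we wish, if $K$, $K'$, $m$ are chosen large in this order.

{\bf Step 3: the half-plane.}
Fix $b$ and put $n=n(b)$. Replace $D_L-y$ by $H_{n,u}$ and $y/L$ by $b$ in all definitions. Then $s_j$ and $s^*$ become functions $s_j^b$ and $s^*_n$ of the depth $u>0$. The kernel $P$ becomes
\[
P_nf(u)=\E[f(u+n\cdot\xi);\text{ the block starting at $0$ is safe in }H_{n,u}].
\]
As before, $\sum_js^b_j\le\|W\|$. By translation invariance of $du$, we have $\int s^b_{j+1}f\,du=\int s^b_jP_nf\,du$ for $j\ge m$.

The proof of \eqref{eq:point} applies to the half-plane, with $U$ equal to the depth, $M=1$, $\lambda=0$, $\psi=0$ and $\eps=r^{-1/20}$. It gives, uniformly in $n$,
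\[
\int_0^\infty\big(|P_nh-h|+s_n^*h\big)\,du\le C .
\]
Therefore, for any weight of range $m$,
\begin{equation}\label{eq:var}
\sum_{j\ge m}\Big|\int s^b_{j+1}h\,du-\int s^b_jh\,du\Big|\le C\|W\| ,
\end{equation}
and $\Theta(W,b)=\lim_j\int s_j^bh\,du$ exists. It is monotone in $W$. Our weight satisfies $W\le CW^*$, and $W^*$ has range $0$. So $\int s_j^bh\,du\le C$ uniformly in $j,b,K,K',m$. We can thus define
\[
F_W(b)=\frac{2\,\Theta(W,b)}{n\cdot\Sigma n},\qquad \varsigma\big(n,g(b,\cdot)\big)=\sup_{K,K',m}F_W(b)\le C .
\]

{\bf Step 4: convergence.}
For $N\ge m$,
\[
\langle s_N,\Psi\rangle=\sum_{y\in\Omega^K}\E_y\big[W\,\Psi(X_N);\text{ block $-1$ is unsafe, blocks $0,\dots,N-1$ are safe}\big].
\]
Let $b$ be a point of $\partial D$ within $C_K/L$ of $y/L$. Then $\Psi(X_N)\le C_KM(b)(S_0+\dots+S_{N-1})$. This allows us to truncate the sizes of the blocks, and to remove neighborhoods of the endpoints of the arcs, with arbitrarily small error. After that,
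\[
U(X_N)=a(b)\big(d(y)+n\cdot(X_N-y)\big)+o(1).
\]
The function $h$ is $1$-Lipschitz, and by Lemma \ref{lem:cone} the $N$ blocks are all safe with probability $o_N(1)$. So we may drop the bounded term $d(y)$, apply Lemma \ref{lem:eq}, and restore the initial depth in the half-plane, at a total cost $o_N(1)$. We obtain
\[
\lim_{N\to\infty}\limsup_{L\to\infty}\Big|\frac1L\langle s_N,\Psi\rangle-\int_{\partial D}\int s_N^b(u)\,h(a(b)u)\,du\,d\sigma(b)\Big|=0 .
\]
Now $\int s_N^b\,du\to0$ by Lemma \ref{lem:cone}. Also $h(au)\le(1+a)h(u)$, and $h(au)/h(u)\to a$ as $u\to\infty$. By dominated convergence the double integral tends to $\int a\,\Theta(W,b)\,d\sigma$. By \eqref{eq:e1} and \eqref{eq:green},
\[
\sqrt{\log L}\;I(W)\to\int_D\psi\,u_{F_W}^\lambda .
\]
Apply Proposition \ref{prop:loc}(b), and let $K,K',m\to\infty$ as in Step 2. Since $F_W$ increases to $F$, this proves \eqref{eq:goal}.

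{\bf Step 5: positivity.}
In the half-plane take the weight $1_{\{u\le r\}}$. By \eqref{eq:mom}, its function $s_0\le1$ is at least $cu^{-2}$ for $C\le u\le r$. Since $\int^\infty h(u)u^{-2}du=\infty$, \eqref{eq:var} shows that for some $r$ we have $\int_0^rs_0\,P_n^jh\,du\ge1$ for all $j$. The function $P_n^jh$ is nondecreasing. Hence $P_n^jh(u)\ge1/r$ for all $u\ge r$ and all $j$.

Suppose $g(b,\cdot)>0$ for $v\notin\cE$. A clean block of size at most $K''$ enters with a velocity bounded away from $\cE$. So, for large $K$ and $K'$, the weight $W$ dominates a positive multiple of the indicator that block $-1$ is clean and $S_{-1}\le K''$. This indicator has range $0$. For large $K''$, its function $s_0$ has positive integral over $[r,\infty)$. Therefore $\Theta(W,b)>0$. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec:p3}

Lemma \ref{lem:flat}, \eqref{eq:mom} and \eqref{eq:lln} do not use that $\cE$ spans $\R^2$. By the invariance principle for iid sums, $X_{-\lfloor sT_L\rfloor}/L$ converges to $B$, which now moves along the chord. By transversality, $(\sN/T_L,X_{-\sN}/L)$ converges in law to $(\tau,B_\tau)$, and $S_{-\sN-1}/L\to0$. This remains true after conditioning on finitely many blocks, and hence under the normalized density $G^\sharp$. So it suffices to show that, with probability tending to one, block $-\sN-1$ is clean and has size at least $\log L$. Indeed, then $w=F(b)+o(1)$, where $b$ is the end of the chord which is reached, and \eqref{eq:lln} gives the age.

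Let $V$ be the union of the balls $B(Lb,\varrho L)$ around the two ends, with $\varrho$ small. If $\eta$ is small, then with probability close to one the backward walk visits $V\cap\{\eta L\le d\le2\eta L\}$ and stays in $V$ from its first visit until step $\sN$. We start it at that visit. Put
\[
\Xi=\Xi_1+\Xi_2,\qquad\Xi_1=(\log d)^{-1/4},\qquad\Xi_2=(d/L)^{1/3}(\log L)^{-1/2}.
\]

Let $x\in V$ with $r=d(x)\ge\log L$. Lemma \ref{lem:flat} applies with the tangent at the nearest boundary point and $\eps=C(r/L)^{1/3}+r^{-1/20}$. Give the block ending at $x$ the score $1$ if it is exceptional. Otherwise give it the score $0$ if it is clean, and $\Xi(x-\xi)$ if it is safe. Below, $o(1)$ refers to $L\to\infty$ followed by $\varrho\to0$. We compare the expected score with $\Xi(x)$.

By Taylor's formula, the blocks with $S\le r/4$ contribute
\[
\frac{n\cdot\Sigma n}{r^2}\Big(\big(\tfrac18+o(1)\big)\Xi_1-\big(\tfrac19+o(1)\big)\Xi_2\log r\Big).
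\]
By \eqref{eq:mom}, the clean blocks contribute at most $-(\frac14+o(1))\,n\cdot\Sigma n\;r^{-2}\Xi_1$. On the remaining non-exceptional blocks $d(x-\xi)\ge r^{19/20}$, so $\Xi_1(x-\xi)\le2\Xi_1(x)$. By the first bound of Lemma \ref{lem:flat}, $\Xi_1(x-\xi)\le(1+o(1))\Xi_1(x)$ outside an event of probability $o(r^{-2})$. These blocks therefore contribute at most $r^{-2}(o(1)\Xi_1+C\Xi_2)$. In total, the expected score minus $\Xi(x)$ is at most
\[
r^{-2}\Big(-c(\log r)^{-1/4}-c\,(r/L)^{1/3}\frac{\log r}{\sqrt{\log L}}+C(r/L)^{1/3}+Cr^{-c}\Big).
\]
This is negative for large $L$, as one checks separately for $r\le\sqrt L$ and $r>\sqrt L$.

Stop the walk at the first exceptional or clean block, or when it leaves $V\cap\{d\ge\log L\}$. The score is a nonnegative supermartingale with initial value $O((\log L)^{-1/4})$. After an exceptional block, or after a safe block reaching $\{d<\log L\}$, it is at least $(\log\log L)^{-1/4}$. So these outcomes have probability $o(1)$. \qed

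\section{Background on Lorentz gas}\label{sec:back}

\subsection{Preliminaries}

We use three facts about billiards with infinite horizon.

First, $\cF$ has a Young tower with exponential tails \cite{Y,C}; see also \cite{SV} and \cite[Section 2]{MPT}. In symbolic form this says the following. There is a stationary two-sided sequence of letters $(x_j)$ from a countable alphabet, which determines a collision $\pi$. The letter $x_0$ determines a return time $r(x_0)$, which has an exponential tail, and the scatterers met up to that time. The map $\cF^r$ corresponds to the shift, and $\nu$ is proportional to $\E\sum_{j<r}\delta_{\cF^j\pi}$. The last assertion of (H1) holds for letters. Finally, $p_k(x)=\Prob(x_0=k\mid(x_j)_{j\ge1}=x)$ is positive, and $\log p_k$ has Lipschitz constant at most $C_0$ for all $k$. Here two sequences are at distance $\theta^i$ if their longest common prefix has length $i$.

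Second, every sufficiently long flight crosses a corridor at a small angle $\phi$ \cite{B,SV}. Its length is $(\text{width})/\sin\phi+O(1)$. The flux through one period of the midline of the corridor, towards a given side and at angles to $e$ below $\phi$, is $|\ell_e|(1-\cos\phi)$. Let $\mathsf p$ be the total perimeter of the scatterers per cell. Then, as in \cite[Section 4]{PT},
\begin{equation}\label{eq:k1}
\nu(|\kappa|>r,\text{ type }\iota)=\frac{|\ell_e|\,(\text{width})^2}{4\mathsf p\,r^2}+O(r^{-3}).
\end{equation}

Third, by \cite[Lemma 16]{SV}, in the form used in \cite[Section 3]{MPT}, for every $A$ there is $C$ such that
\begin{equation}\label{eq:k2}
\nu\big(|\kappa|=r,\ |\kappa\circ\cF^j|\ge r^{4/5}\big)\le Cr^{-2/45}\,\nu(|\kappa|=r)\qquad(1\le|j|\le A\log r).
\end{equation}

\subsection{Proof of Proposition \ref{prop:H}}

For (H1) we follow \cite{Z,K}. Consider probability densities $f$, relative to the law of $(x_j)_{j\ge0}$, with $\operatorname{Lip}(\log f)\le A$, where $C_0+\theta A\le A-1$. Under $f$ and given $x_0=k$, the remaining letters have a density $f'$ proportional to $p_k(x)f(kx)$. So $\operatorname{Lip}(\log f')\le A-1$ and $f'\ge\exp(-A)$. For a small fixed $\eta$ we can write $f'=\eta+(1-\eta)f''$ with $\operatorname{Lip}(\log f'')\le A$.

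Start with $f=1$ and draw the letters one at a time. After each letter, with probability $\eta$ end the current block and reset the density to $1$. Otherwise continue with $f''$. This represents $(x_j)_{j\ge0}$ as a concatenation of iid blocks. The number of letters in a block is geometric, and the conditional law of each letter is at most $\exp(A)$ times the law of $x_0$. Hence $R$ has an exponential tail.

By averaging over shifts, the two-sided sequence of letters is the stationary version of this concatenation. So the concatenation of an iid sequence $\omega$ almost surely determines a collision $[0,\omega]$, and
\begin{equation}\label{eq:kac2}
\E\sum_{j<R}\delta_{\cF^j[0,\omega]}=\E R\cdot\nu .
\end{equation}
This gives (H1). It also gives $\E\st=\E R\cdot\pi|Q_0|/\mathsf p$, by the mean free path formula, and $\E\xi=0$, since $\int\kappa\,d\nu=0$.

For (H2), consider a block which is not regular and has $r<S\le2r$. Outside an event of probability $O(r^{-10})$ we have $R\le C\log r$. Then the longest flight exceeds $cr/\log r$, and a second one exceeds $cr^{9/10}/\log r\ge(2r)^{4/5}$. By \eqref{eq:kac2}, \eqref{eq:k2} and \eqref{eq:k1}, this has probability $O(r^{-2-c})$. Summing over dyadic $r$ gives the first tail bound. With \eqref{eq:k1} it also gives $\Prob(S>r)=O(r^{-2})$.

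By \eqref{eq:kac2}, the expected number of flights in a block which have type $\iota$ and $|\kappa|>r$ is $\E R$ times \eqref{eq:k1}. Blocks which are not regular contribute $O(r^{-2-c}\log r)$ to this number. Regular blocks with two flights exceeding $r$ have $S>r^{10/9}$, and contribute $O(r^{-20/9}\log r)$. Finally, the long flight of a regular block has $|\kappa|=S+O(S^{9/10})$. The second tail bound follows. \qed

\begin{thebibliography}{BLRB}

\bibitem[B]{B} P. M. Bleher, Statistical properties of two-dimensional periodic Lorentz gas with infinite horizon, J. Stat. Phys. 66 (1992).

\bibitem[BLRB]{BLRB} F. Bonetto, J. L. Lebowitz, L. Rey-Bellet, Fourier's law: a challenge to theorists, in Mathematical Physics 2000, Imperial College Press.

\bibitem[BT]{BT} K. Burdzy, T. Tadi\'c, Can one make a laser out of cardboard?, Ann. Appl. Probab. 27 (2017).

\bibitem[C]{C} N. Chernov, Decay of correlations and dispersing billiards, J. Stat. Phys. 94 (1999).

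\bibitem[CD]{CD} N. Chernov, D. Dolgopyat, Anomalous current in periodic Lorentz gases with infinite horizon, Russian Math. Surveys 64 (2009).

\bibitem[CM]{CM} N. Chernov, R. Markarian, Chaotic Billiards, Amer. Math. Soc., 2006.

\bibitem[DPS]{DPS} L. Dello Schiavo, L. Portinale, F. Sau, Scaling limits of random walks, harmonic profiles, and stationary non-equilibrium states in Lipschitz domains, arXiv:2112.14196.

\bibitem[DW]{DW} D. Denisov, V. Wachtel, Random walks in cones, Ann. Probab. 43 (2015).

\bibitem[DN]{DN} D. Dolgopyat, P. N\'andori, Nonequilibrium density profiles in Lorentz tubes with thermostated boundaries, Comm. Pure Appl. Math. 69 (2016).

\bibitem[GM]{GM} D. G\'erard-Varet, N. Masmoudi, Homogenization and boundary layers, Acta Math. 209 (2012).

\bibitem[JK]{JK} D. Jerison, C. Kenig, The Neumann problem on Lipschitz domains, Bull. Amer. Math. Soc. 4 (1981).

\bibitem[K]{K} A. Korepanov, Rates in almost sure invariance principle for dynamical systems with some hyperbolicity, Comm. Math. Phys. 363 (2018).

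\bibitem[MPT]{MPT} I. Melbourne, F. P\`ene, D. Terhesiu, Local large deviations for periodic infinite horizon Lorentz gases, arXiv:2108.13748.

\bibitem[NT]{NT} P. N\'andori, T. Teolis, Local equilibrium in planar non interacting particle systems, arXiv:2008.01986.

\bibitem[PT]{PT} F. P\`ene, D. Terhesiu, Sharp error term in local limit theorems and mixing for Lorentz gases with infinite horizon, Comm. Math. Phys. 382 (2021).

\bibitem[R]{R} E. L. Rva\v ceva, On domains of attraction of multi-dimensional distributions, Select. Transl. Math. Statist. Probab. 2 (1962).

\bibitem[SV]{SV} D. Sz\'asz, T. Varj\'u, Limit laws and recurrence for the planar Lorentz process with infinite horizon, J. Stat. Phys. 129 (2007).

\bibitem[U]{U} K. Uchiyama, A note on summability of ladder heights and the distributions of ladder epochs for random walks, Stochastic Process. Appl. 121 (2011).

\bibitem[V]{V} G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, J. Funct. Anal. 59 (1984).

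\bibitem[Y]{Y} L.-S. Young, Statistical properties of dynamical systems with some hyperbolicity, Ann. of Math. 147 (1998).

\bibitem[Z]{Z} R. Zweim\"uller, Measure preserving transformations similar to Markov shifts, Israel J. Math. 173 (2009).

\end{thebibliography}

\end{document}
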